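\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of a theorem of Wolf and Wu]{A Short Proof that Hyperbolic Three-Manifolds Have No Geometric Minimal Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of a theorem of Wolf and Wu \cite{WW}.

\begin{theorem}\label{thm:closed}
No closed hyperbolic three-manifold has a geometric foliation whose leaves are closed minimal surfaces of genus $g>1$.
\end{theorem}

Roughly, a foliation is \emph{geometric} when a leaf moves toward its neighbors at a speed dictated by its own curvature. Only a neighborhood of one leaf matters. As in \cite{WW}, Theorem~\ref{thm:closed} is therefore contained in a local statement.

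\begin{theorem}\label{thm:main}
A hyperbolic three-manifold $M$ contains no geometric family of closed minimal surfaces. In particular, no neighborhood of a closed surface of genus $g>1$ in $M$ has a geometric foliation by closed minimal surfaces.
\end{theorem}

\begin{remarks}
(i) We do not assume that $M$ is compact, complete or orientable.

\noindent (ii) We assume no regularity of the rule giving the speed in terms of the curvature, and we never use a sign condition on the speed.

\noindent (iii) It is enough for the rule to hold on a nonempty open subset of one leaf; see Remark~\ref{rem:local}.
\end{remarks}

The precise definition is that of \cite{WW}. Throughout, $A$ is the second fundamental form of a surface $S\subset M$, and
\[ s=\|A\|^2 . \]
If $S$ is minimal, its principal curvatures are $\pm\sqrt{s/2}$.

\begin{Def}\label{def}
A \emph{geometric family of closed minimal surfaces} in $M$ is a $C^2$ embedding $h:(-\epsilon,\epsilon)\times S\to M$, with $S$ a closed surface, that has the following properties. We identify $S$ with $h(0,S)$ and write $\vec n$ for its unit normal.
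\begin{enumerate}
\item Every leaf $h(t,S)$ is minimal.
\item The \emph{normal speed} $f=\langle \partial_t h|_{t=0},\vec n\rangle$ is a function of $s$, that is, $f=F\circ s$ for some $F:s(S)\to\R$.
\item The function $f$ is not identically zero.
\end{enumerate}
A foliation is \emph{geometric} if its leaves locally form such a family.
\end{Def}

Passing to a component on which $f\not\equiv0$, we always take $S$ to be connected.

\subsection{Context and earlier work}
Anderson \cite[p.~289]{And} conjectured that closed minimal surfaces in a closed hyperbolic three-manifold never occur in a local one-parameter family. Hass \cite{Hass} and Huang--Wang \cite{HW} gave fibered hyperbolic three-manifolds that have no fibration by minimal surfaces. Wolf and Wu \cite{WW} allow every manifold and restrict the family instead. Theirs is the only earlier proof of Theorem~\ref{thm:main} that we know.

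We start from the same facts as they do: equations \eqref{eq:simons} and \eqref{eq:jacobi} below, real-analyticity, and the existence of isolated zeros of $s$. The idea of combining the two equations by the chain rule, so as to make $\|\nabla s\|$ a function of $s$, is also theirs.

Functions with this last property are called \emph{transnormal}. It is classical that their gradient lines are geodesics and that their regular level sets are tubes about the extremal ones; see Wang \cite{Wang}, and also Bolton \cite{Bol}. That picture suggested our final step. We do not invoke the structure theory, which needs a relation $\|\nabla s\|^2=b(s)$ with $b$ regular even at the critical values of $s$.

\subsection{Method}
In \cite{WW}, the function $\|\nabla s\|^2$ is written as a quotient of two functions of $s$, and power series are used to pass through the zeros of the denominator. It is then shown that all critical points of $s$ are global extrema. The maximum set is described using the structure of analytic level sets, and Morse theory gives a bound on $\chi(S)$.

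We need none of these steps. One computation shows that the gradient lines of $s$ are geodesics. Hence $s$ is radial near any of its zeros. By analyticity it is radial about that zero on the whole universal cover of $S$. The cover has a second zero, and so it has a whole circle of zeros. This is impossible, because the zeros are isolated.

Apart from the basic formulas of surface theory, we use two classical results.
\begin{itemize}
\item \emph{Elliptic regularity} \cite{GT,Mor}. A $C^2$ solution of a second-order elliptic equation that is real-analytic in all its arguments is real-analytic. So is a $C^1$ weak solution of a linear elliptic equation in divergence form with real-analytic coefficients.
\item \emph{The Cartan--Hadamard theorem} \cite[Chapter 7]{dC}. On a complete simply connected surface of nonpositive curvature, the exponential map at each point is a diffeomorphism. In particular the surface is noncompact and all its geodesics minimize length.
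\end{itemize}

\subsection{Organization}
Sections~\ref{sec:simons} and~\ref{sec:jacobi} derive the two equations. Both are standard (compare \cite{Hopf,Sim}), and we prove them to keep the paper self-contained. The new argument is Section~\ref{sec:proof}. Section~\ref{sec:example} gives an example, which the proof does not use.

\section{The Hopf differential and a Simons identity}\label{sec:simons}

Let $S$ be a closed connected minimal surface in a hyperbolic three-manifold. By elliptic regularity $S$ is real-analytic, and hence so are its induced metric and the function $s$. We write $\nabla$, $\Delta$ and $K$ for the connection, Laplacian and curvature of this metric. The Gauss equation reads
\begin{equation}\label{eq:gauss}
K=-1-s/2<0 .
\end{equation}

\begin{pro}\label{pro:simons}
Suppose that $s\not\equiv0$. Then, wherever $s>0$,
\begin{equation}\label{eq:simons}
\Delta\log s=-2(2+s).
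\end{equation}
Moreover $s$ has a zero, and each zero has a punctured neighborhood on which $s>0$ and $\nabla s\neq0$.
\end{pro}

\begin{proof}
Write the metric as $e^{2\rho}|dz|^2$ in a local conformal coordinate, so that $K=-\Delta\rho$. Since $A$ is trace-free, $A=\operatorname{Re}(q\,dz^2)$ with $q=A_{11}-iA_{12}$. As Hopf observed \cite{Hopf}, the Codazzi equations are the Cauchy--Riemann equations for $q$. We have
\[ s=2|q|^2e^{-4\rho}, \]
and $\log|q|$ is harmonic where $q\ne0$. Thus $\Delta\log s=4K$ there, which is \eqref{eq:simons}.

If $s$ had no zero, \eqref{eq:simons} would fail at a minimum of $\log s$. Now center the coordinate at a zero. Since $s$ is analytic and $s\not\equiv0$, the function $q$ vanishes there to a finite order $m\geq1$. So $s=|z|^{2m}\psi$ with $\psi$ smooth and positive near $0$. The derivative of $\log s$ with respect to $|z|$ is then $2m/|z|+O(1)$, which is positive for small $z\neq0$.
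\end{proof}

\section{An equation for the normal speed}\label{sec:jacobi}

The second equation is the Jacobi equation. Since $h$ is only $C^2$, we derive it in weak form.

\begin{pro}\label{pro:jacobi}
The normal speed $f$ of Definition~\ref{def} is real-analytic and satisfies
\begin{equation}\label{eq:jacobi}
\Delta f=(2-s)f .
\end{equation}
\end{pro}

\begin{proof}
Let $r$ be the signed distance to $S$. Near $S$ the hyperbolic metric is $dr^2+g_r$, where $g_r$ stretches the two principal directions of $S$ by the factors $\cosh r\pm\sqrt{s/2}\,\sinh r$. A graph $r=u(x)$ therefore has area $\int_S L(x,u,du)$, where $L$ is the smooth function
\begin{align*}
L(x,u,\xi)&=\bigl(\cosh^2u-\tfrac s2\sinh^2u\bigr)\sqrt{1+\|\xi\|_{g_u}^2}\\
&=1+\tfrac12\bigl(\|\xi\|^2+(2-s)u^2\bigr)+O\bigl(|u|^3+\|\xi\|^3\bigr).
\end{align*}
For small $t$ the leaf $h(t,S)$ is the graph of a function $u_t$, which is $C^2$ in $(t,x)$, with $u_0=0$ and $\partial_tu_t|_{t=0}=f$. Minimality says that
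\[ \int_S \bigl(L_\xi(x,u_t,du_t)\cdot d\varphi+L_u(x,u_t,du_t)\,\varphi\bigr)=0 \]
for every smooth $\varphi$. Differentiating at $t=0$ gives
\[ \int_S\bigl(\langle\nabla f,\nabla\varphi\rangle+(2-s)f\varphi\bigr)=0 . \]
So $f$ is a $C^1$ weak solution of \eqref{eq:jacobi}, and elliptic regularity applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that a geometric family exists. If $s\equiv0$, then \eqref{eq:jacobi} gives $\int_S(\|\nabla f\|^2+2f^2)=0$, although $f\not\equiv0$. So $s\not\equiv0$, and Proposition~\ref{pro:simons} applies.

\begin{lem}\label{lem}
Every nonconstant gradient line of $s$, parametrized by arclength, is a geodesic.
\end{lem}

\begin{proof}
On $\{s>0\}$ put $w=\log s$ and $v=\|\nabla w\|^2$. We claim that $dw\wedge dv=0$.

If not, then $(w,v)$ are coordinates on some nonempty open set $U$, with image a rectangle. The function $f$ is smooth and depends only on $s$, so on $U$ we have $f=G(w)$ with $G$ smooth. Since $\Delta f=G''(w)v+G'(w)\Delta w$, equations \eqref{eq:simons} and \eqref{eq:jacobi} give
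\[ G''(w)\,v=2(2+e^w)\,G'(w)+(2-e^w)\,G(w). \]
The right side does not involve the coordinate $v$, so both sides vanish. From the left side, $G(w)=aw+b$. From the right side,
\[ (4a+2b)+2a\,w+(2a-b)\,e^w-a\,we^w=0 . \]
The functions $1,w,e^w,we^w$ are linearly independent on any interval, so $a=b=0$. Then the analytic function $f$ vanishes on $U$, and hence on $S$. This contradiction proves the claim.

It follows that $\nabla_{\nabla w}\nabla w=\frac12\nabla v$ is a multiple of $\nabla w$ wherever $\nabla w\neq0$. So the nonconstant gradient lines of $w$ are geodesics up to parametrization. These are also the nonconstant gradient lines of $s$, because $\nabla s=s\nabla w$ where $s>0$, and $\nabla s=0$ where $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lift the metric and $s$ to the universal cover $\widetilde S$. By \eqref{eq:gauss}, the Cartan--Hadamard theorem applies to $\widetilde S$. As $S$ is compact and $\widetilde S$ is not, a zero of $s$ on $S$ has two distinct lifts $p$ and $p'$.

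We first show that $s$ is constant on small circles about $p$. By Proposition~\ref{pro:simons}, there is a closed disk $D$ centered at $p$ in which $p$ is the only critical point and the only zero of $s$. Every $x\neq p$ close enough to $p$ satisfies $s(x)<\min_{\partial D}s$. The trajectory of $-\nabla s$ from such an $x$ cannot leave $D$. Its limit points are critical points of $s$, so it converges to $p$. By Lemma~\ref{lem} it is a geodesic, and geodesics in $\widetilde S$ minimize length, so it traces the segment from $x$ to $p$. Thus $\nabla s(x)$ is radial. By the Gauss lemma, $s$ is constant on each small circle about $p$.

Now let $\gamma_1$ and $\gamma_2$ be any unit-speed geodesics with $\gamma_1(0)=\gamma_2(0)=p$. Geodesics of an analytic metric are analytic curves, so $s(\gamma_1(r))$ and $s(\gamma_2(r))$ are analytic functions of $r\in\R$. They agree for small $r>0$, and therefore for all $r$.

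So $s$ is constant on \emph{every} circle about $p$. In particular it vanishes on the whole circle through $p'$. But the zeros of $s$ are isolated, by Proposition~\ref{pro:simons}. This contradiction proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:closed}.
\end{proof}

\begin{remark}\label{rem:local}
Condition (2) of Definition~\ref{def} was used only to prove that $dw\wedge dv=0$. Suppose that $f$ is a function of $s$ just on a nonempty open set $V\subset S$. The same argument gives $dw\wedge dv=0$ on $V\cap\{s>0\}$. This form is analytic, and $\{s>0\}$ is connected, being the complement of a finite set. So the form vanishes on all of $\{s>0\}$, and the rest of the proof is unchanged.
\end{remark}

\section{An example with one umbilic point}\label{sec:example}

Wolf and Wu \cite[Section 5]{WW} show by example that the leaves must be assumed closed. The following example shows that a single isolated zero of $s$ is no obstruction, so the passage from $p$ to $p'$ cannot be replaced by a computation near $p$. It is a local hyperbolic analogue of Smyth's intrinsically rotational surfaces of constant mean curvature \cite{Smy}.

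For small $r$, the contraction principle solves
\[ \rho(r)=\int_0^r \tau\log(r/\tau)\,\bigl(e^{2\rho(\tau)}+\tau^2e^{-2\rho(\tau)}\bigr)\,d\tau . \]
With $r=|z|$, this gives a smooth radial solution of $4\rho_{z\bar z}=e^{2\rho}+|z|^2e^{-2\rho}$ near $z=0$. The metric $e^{2\rho}|dz|^2$ and the form $A=\operatorname{Re}(z\,dz^2)$ then satisfy the Gauss and Codazzi equations. So they are induced by a minimal embedding of a small disk $B=\{|z|\leq R\}$ in $\mathbb H^3$. Take $R$ so small that $s=2|z|^2e^{-4\rho}$ is less than $2$ and strictly increasing in $|z|$ on $B$.

Since $s<2$, the Dirichlet problem for the operator $\Delta-(2-s)$ on $B$ is uniquely solvable in H\"older spaces. For small $t$, the implicit function theorem then gives minimal normal graphs over $B$ with constant boundary value $t$, depending smoothly on $t$. Their normal speed $f$ at $t=0$ solves \eqref{eq:jacobi} with boundary value $1$. It is positive by the maximum principle, so the graphs foliate a neighborhood of the open disk. It is radial by uniqueness, so it is a function of $s$. This family of disks satisfies (1)--(3) of Definition~\ref{def}, and $s$ has exactly one zero.

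\end{document}
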